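\documentclass[a4paper, reqno, 12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\s{\sigma}
\def\om{\omega}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\CA}{\mathcal A}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Powers of a conjugacy class]{Exact formula for the powers of a conjugacy class in a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

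\keywords{Products of conjugacy classes, covering numbers, quantum cohomology}
\subjclass[2020]{22E46, 14N35, 20E45, 81P65}

\begin{abstract}
Let $C$ be a conjugacy class in a simply connected compact simple Lie group with Coxeter number $h$. We give an explicit description of $C^k$ for all $k \ge 4h$. For $\SU(n)$ the description holds for all $k \ge n-1$, and this bound is sharp. We deduce the exact value of every covering number above these bounds, and the exact number of copies of an arbitrary two-qubit gate needed to build any other one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} Let $G$ be a simply connected compact simple Lie group with center $Z$, and let $C$ be a noncentral conjugacy class. Some power $C^k=\{g_1 \cdots g_k; g_i \in C\}$ is the whole group, and the least such $k$ is the \emph{covering number} $\cn(C)$. We are interested in two questions: what is $C^k$, and what is $\cn(C)$?

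For $G=\SU(4)$, the first question contains a basic problem in quantum computation. Any entangling two-qubit gate $U$, together with the one-qubit gates, generates all two-qubit gates \cite{Br}. One asks how many copies of $U$ a given gate $V$ requires.

The conjugacy classes of $G$ are parametrized by the fundamental alcove $\CA$. We write $C(X)$ for the class attached to $X \in \CA$. The center acts on $\CA$ by $C(z \cdot X)=z\, C(X)$, and we write $\le$ for the dominance order. See \S\ref{sec:notation} for the details.

\subsection{Previous results} Agnihotri and Woodward \cite{AW} and Belkale \cite{Be01} described the products of conjugacy classes of $\SU(n)$ by linear inequalities indexed by Gromov--Witten invariants. Teleman and Woodward \cite{TW} extended this to all $G$, and Belkale and Kumar \cite{BK} found the irredundant inequalities. To apply these theorems to $C^k$, one has to compute the $k$-fold quantum products of Schubert classes.

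The explicit results for general classes are estimates. Bounds on covering numbers and conjugacy word lengths were obtained by Nikolov and Segal \cite{NS}, Stolz and Thom \cite{ST}, and Dowerk and Thom \cite{DT}. To our knowledge, exact answers valid for all large $k$ were available only in special cases, such as $\SU(2)$ \cite{JM} and products of reflections \cite{DM}.

The gate problem was solved for controlled gates by Zhang, Vala, Sastry and Whaley \cite{ZVSW} for the worst target, and by Peterson, Bishop and Javadi-Abhari \cite{PBJ} for every target. Peterson, Crooks and Smith \cite{PCS} reduced the general case to products of conjugacy classes, which gives an algorithm for each fixed $k$.

\subsection{Main result} Let $h$ be the Coxeter number of $G$. Set
$$k_G=\begin{cases} n-1, & \text{if } G=\SU(n); \\ 4h, & \text{otherwise.}\end{cases}$$

\begin{theorem}[Theorem \ref{main}]\label{thmA}
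Let $X, Y \in \CA$ and $k \ge k_G$. Then $C(Y) \subset C(X)^k$ if and only if
$$z^k \cdot Y \le k\,(z \cdot X) \quad \text{ for all } z \in Z.$$
\end{theorem}

There is no assumption on $X$ or $Y$, and the number of inequalities does not depend on $k$. Their necessity is well known. The new statement is that they suffice.

For $\SU(n)$, write $X=(x_1 \ge \cdots \ge x_n)$ and put $x_{i+n}=x_i-1$, and do the same for $Y$. The inequalities become
\begin{equation}\label{eq:typeA}
\sum_{i=1}^r y_{km+i} \le k \sum_{i=1}^r x_{m+i} \qquad (0 \le m<n,\ 0<r<n).
\end{equation}
For each $k$ with $2 \le k \le n-2$ they are not sufficient (Proposition \ref{sharp}). We do not claim that the constant $4$ in the other types is optimal.

Theorem \ref{thmA} gives a closed formula for $\cn(C)$ whenever $\cn(C)>k_G$ (Corollary \ref{cor:cn}). Smaller covering numbers are not determined here. For $\SU(4)$ we also treat $k=2$, and so we solve the gate problem for all $U$ and $V$ (Theorem \ref{gates}).

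\subsection{Strategy} By the grading of quantum cohomology, each inequality of \cite{TW} compares sums of fractional parts of roots. In \S\ref{sec:far} we estimate these sums and show that $C(X)^{4h}=G$ unless $X$ lies in a half-size copy of $\CA$ at a central vertex.

The remaining classes are treated in \S\ref{sec:near}. By convexity, we may move $X$ towards the central vertex until one of the dominance inequalities becomes an equality. The problem then descends to a Levi subgroup.

The sharp bound for $\SU(n)$ needs a different argument, which is given in \S\ref{sec:unitary}. We reduce to the inequalities coming from a coefficient $1$ in the $k$-th power of a single Schubert class. Such a coefficient produces a rigid unitary local system. For $k \ge n-1$, the braid group action on this local system forces the Schubert class to be indexed by a cyclic interval.

\section{Preliminary}

\subsection{Notations}\label{sec:notation} Let $\ft$ be the Lie algebra of a maximal torus of $G$ and $W$ be the Weyl group. Let $\Phi \subset \ft^*$ be the root system, normalized so that the kernel of $\exp$ on $\ft$ is the coroot lattice. Fix positive roots $\Phi^+$, with simple roots $\a_1, \ldots, \a_l$ and highest root $\theta=\sum n_i \a_i$. Let $\om_i$ and $\om_i^\vee$ be the fundamental weights and coweights. Recall that $|\Phi^+|=lh/2$.

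Every conjugacy class of $G$ is the class $C(X)$ of $\exp X$ for a unique $X$ in
$$\CA=\{X \in \ft;\ \a_i(X) \ge 0 \text{ for all } i,\ \theta(X) \le 1\}.$$
This is a simplex with vertices $0$ and $\om_i^\vee/n_i$. The barycentric coordinate of $X$ at $0$ is $1-\theta(X)$. The center acts on $\CA$ by affine automorphisms. The orbit of $0$ consists of $0$ and the vertices with $n_i=1$. We call them the \emph{central} vertices.

We write $Y \le X$ if $\<\om_i, Y\> \le \<\om_i, X\>$ for all $i$, that is, if $X-Y$ is a nonnegative combination of simple coroots.

\subsection{The quantum Horn inequalities} Let $P$ be a standard maximal parabolic subgroup of $G_{\mathbb C}$ and $\om$ be the corresponding fundamental weight. Let $\Phi_P$ be the root system of its Levi subgroup and $R_P=\Phi^+ \smallsetminus \Phi_P$. Then $\sum_{\a \in R_P} \a=c\, \om$ for a positive integer $c$.

Let $W^P$ be the set of minimal representatives of $W/W_P$. For $u \in W^P$, let $\s_u$ be the Schubert class of codimension $\ell(u)$. In the small quantum cohomology ring of $G_{\mathbb C}/P$ we write
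$$\s_{u_1} \cdots \s_{u_k}=\sum_{v \in W^P,\ d \ge 0} N_{u_1, \ldots, u_k}^{v, d}\, q^d \s_v.$$
A nonzero coefficient satisfies
\begin{equation}\label{eq:degree}
\ell(u_1)+\cdots+\ell(u_k)=\ell(v)+c\,d.
\end{equation}

The following theorem is due to \cite{AW, Be01} for $\SU(n)$ and to \cite{TW} in general. We have applied it to the classes $C(X_1)^{-1}, \ldots, C(X_k)^{-1}, C(Y)$.

\begin{theorem}\label{horn}
Let $k \ge 2$ and $X_1, \ldots, X_k, Y \in \CA$. Then $C(Y) \subset C(X_1) \cdots C(X_k)$ if and only if
\begin{equation}\label{eq:horn}
\<v \om, Y\>-d \le \sum_{j=1}^k \<u_j \om, X_j\>
\end{equation}
for all $P$ and all $u_1, \ldots, u_k, v, d$ with $N_{u_1, \ldots, u_k}^{v, d}=1$.
\end{theorem}

\begin{corollary}\label{basic}
Let $k \ge 1$ and $Y \in \CA$.
\begin{enumerate}
\item The set $\{X \in \CA; C(Y) \subset C(X)^k\}$ is convex. So is $\{X \in \CA; C(X)^k=G\}$.
\item If $C(Y) \subset C(X)^k$, then $z^k \cdot Y \le k(z \cdot X)$ for all $z \in Z$.
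\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $k \ge 2$. Part (1) holds since \eqref{eq:horn} is linear. Taking $u_1=\cdots=u_k=v=1$ and $d=0$ gives $Y \le kX$. Part (2) follows by applying this to the inclusion $C(z^k \cdot Y) \subset C(z \cdot X)^k$.
\end{proof}

\subsection{Ages} For $u \in W^P$ and $X \in \CA$, we set
$$\age(u, X)=\ell(u)+c \<u \om, X\>.$$
The name is borrowed from orbifold cohomology. By \eqref{eq:degree}, the inequality \eqref{eq:horn} is equivalent to
\begin{equation}\label{eq:age}
\age(v, Y) \le \sum_{j=1}^k \age(u_j, X_j).
\end{equation}

For $t \in \mathbb R$, let $\|t\|$ be the distance from $t$ to $\mathbb Z$.

\begin{lemma}\label{criterion}
Let $X \in \CA$ and $k \ge 2$. Suppose that $\sum_{\a \in R_P} \|\a(X')\| \ge |R_P|/k$ for all $P$ and all $X' \in WX$. Then $C(X)^k=G$.
\end{lemma}

\begin{proof}
Exactly $\ell(u)$ roots in $u R_P$ are negative. Hence
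$$\age(u, X)=\sum_{\a \in u R_P,\ \a>0} \a(X)+\sum_{\a \in u R_P,\ \a<0} (1+\a(X)).$$
The term indexed by $\a$ lies in $[0,1]$ and is congruent to $\a(X)$ modulo $\mathbb Z$. So it is at least $\|\a(X)\|$. Thus $\age(u, X) \ge |R_P|/k$ for all $u$, while $\age(v, Y) \le |R_P|$ for all $v$ and all $Y \in \CA$. Therefore \eqref{eq:age} always holds.
\end{proof}

\section{Conjugacy classes far from the center}\label{sec:far}

\subsection{A quadratic estimate} Normalize the invariant inner product so that $|\theta|^2=2$. Then $\sum_{\a \in \Phi^+} \a(X)^2=h^\vee |X|^2$, where $h^\vee$ is the dual Coxeter number.

Let $\Psi \subset \Phi$ be a root subsystem. Suppose that its irreducible components have dual Coxeter numbers $h_j^\vee$ and highest roots $\theta_j$. We set
$$g(\Psi)=h^\vee-\max_j h_j^\vee |\theta_j|^2/2,$$
where the maximum is $0$ if $\Psi$ is empty. The components are mutually orthogonal. Applying the above identity to each of them, we get for every $X \in \ft$
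\begin{equation}\label{eq:quad}
\sum_{\a \in \Phi^+ \smallsetminus \Psi} \a(X)^2 \ge g(\Psi) |X|^2 \ge \frac{g(\Psi)}{2} \max_{\a \in \Phi} \a(X)^2.
\end{equation}

\begin{lemma}\label{gap}
For every $P$, we have $|R_P| \le h\, g(\Phi_P)$.
\end{lemma}

\begin{proof}
In type $A_l$ we have $h=l+1$, and for some $s$ we have $|R_P|=s(h-s)$ and $g(\Phi_P) \ge \min(s, h-s)$. The claim follows.

In types $B_l$, $C_l$ ($l \ge 2$) and $D_l$ ($l \ge 4$), we use the standard coordinates $e_1, \ldots, e_l$. Up to a diagram automorphism, $R_P$ is the set of roots which are positive on $(1^s, 0^{l-s})$ for some $1 \le s \le l$. Each such root has a positive coefficient at some $e_i$ with $i \le s$. For fixed $i$ there are at most $h$ roots with this property. Together with $|R_P| \le |\Phi^+|$, this gives
\begin{equation}\label{eq:RP}
|R_P| \le h \min(s, l/2).
\end{equation}
The system $\Phi_P$ is $A_{s-1} \times B_{l-s}$, $A_{s-1} \times C_{l-s}$ or $A_{s-1} \times D_{l-s}$. Accordingly, $g(\Phi_P)$ is at least
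$$\min(2l-1-s,\, 2s), \quad \min(l+1-s/2,\, s) \quad \text{or} \quad \min(2l-2-s,\, 2s).$$
Each of these numbers is at least $\min(s, l/2)$.

In types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$, the least value of $g(\Phi_P)$ is $2$, $4$, $4$, $6$, $12$. It is attained for $\Phi_P$ of type $A_1$ (long), $B_3$, $D_5$, $E_6$, $E_7$. In each case it is at least $l/2$.
\end{proof}

\subsection{Two kinds of points}

\begin{proposition}\label{full}
Let $k \ge 4h$ and $X \in \CA$. If $\theta(X)=\frac12$, or if $X$ is a noncentral vertex, then $C(X)^k=G$.
\end{proposition}

\begin{proof}
Fix $P$ and $X' \in WX$, and set $S=\sum_{\a \in R_P} \|\a(X')\|$. By Lemma \ref{criterion}, it suffices to show that

(a) $S \ge |R_P|/(4h)$.

Suppose first that $\theta(X)=\frac12$. Then $|\a(X')| \le \frac12$ for all $\a$, with equality for some $\a$. Hence $\|\a(X')\| \ge 2 \a(X')^2$. By \eqref{eq:quad}, $S \ge g(\Phi_P)/4$, and (a) follows from Lemma \ref{gap}.

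Now let $X=\om_i^\vee/n_i$ with $n_i \ge 2$. This does not occur in type $A$.

In types $B$, $C$, $D$, the point $X'$ has $i$ coordinates equal to $\pm \frac12$ and the others equal to $0$. Let $s$ be as in \eqref{eq:RP}. Suppose that $i<l$. For each $a \le s$, choose $b$ so that exactly one of the $a$-th and $b$-th coordinates of $X'$ vanishes. Then $e_a+e_b \in R_P$ contributes $\frac12$ to $S$. No root is obtained more than twice, so $S \ge s/4$. If $i=l$, then $G$ is of type $B$, and the roots $e_1, \ldots, e_s$ give $S \ge s/2$. In both cases (a) follows from \eqref{eq:RP}.

In the exceptional types, let $\Psi=\{\a \in \Phi; \a(X') \in \mathbb Z\}$. Its diagram is the extended Dynkin diagram with the node $i$ removed. We apply \eqref{eq:quad} to $\Psi$ and to the fundamental coweight attached to $P$. The only positive roots that are nonzero on this coweight are those in $R_P$. Hence $|R_P \smallsetminus \Psi| \ge g(\Psi)/2$. Each root in $R_P \smallsetminus \Psi$ contributes at least $1/n_i$ to $S$, so $S \ge \lceil g(\Psi)/2 \rceil/n_i$. From the extended Dynkin diagrams we read off the following bounds.

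\smallskip
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Type & $G_2$ & $F_4$ & $F_4$ & $E_6$ & $E_7$ & $E_8$ \\
\hline
$n_i$ & $\le 3$ & $2$ & $3, 4$ & $\le 3$ & $\le 4$ & $\le 6$ \\
\hline
$g(\Psi) \ge$ & $1$ & $2$ & $5$ & $6$ & $8$ & $12$ \\
\hline
$S \ge$ & $1/3$ & $1/2$ & $3/4$ & $1$ & $1$ & $1$ \\
\hline
\end{tabular}
\end{center}
\smallskip

In each case $S \ge l/8=|\Phi^+|/(4h)$. This proves (a).
\end{proof}

\begin{corollary}\label{middle}
Let $k \ge 4h$ and $X \in \CA$. If $\theta(z \cdot X) \ge \frac12$ for all $z \in Z$, then $C(X)^k=G$.
\end{corollary}

\begin{proof}
The assumption says that the barycentric coordinates of $X$ at the central vertices are at most $\frac12$. These conditions define a polytope in $\CA$. Each of its vertices is either a noncentral vertex of $\CA$, or the midpoint of an edge with a central endpoint. Such a midpoint is a $Z$-translate of a point where $\theta=\frac12$. The statement now follows from Proposition \ref{full} and Corollary \ref{basic} (1).
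\end{proof}

\section{Conjugacy classes near the center}\label{sec:near}

\begin{proposition}\label{corner}
Let $k \ge 4h$ and $X, Y \in \CA$. If $\theta(X) \le \frac12$ and $Y \le kX$, then $C(Y) \subset C(X)^k$.
\end{proposition}

\begin{proof}
We argue by induction on the rank. If $X=0$, then $Y=0$ and there is nothing to prove. Otherwise, let $t \in [0,1]$ be minimal with $Y \le k t X$. Since all $\<\om_i, Y\>$ are nonnegative, we have $\<\om_i, Y\>=\<\om_i, ktX\>$ for some $i$. We show that

(a) $C(Y) \subset C(tX)^k$.

Let $L \subset G$ be the Levi subgroup with simple roots $\a_j$ for $j \neq i$. Its derived group is a product of simply connected simple groups $G_1, \ldots, G_m$, where $m=0$ if $G$ has rank one. Each $G_j$ has Coxeter number at most $h$. The vector $ktX-Y$ is a nonnegative combination of the simple coroots of $L$. So we may write
$$tX=X_0+X_1+\cdots+X_m, \qquad Y=kX_0+Y_1+\cdots+Y_m,$$
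where $X_0$ is central in the Lie algebra of $L$, and $X_j, Y_j$ lie in the Cartan subalgebra of $G_j$ and satisfy $Y_j \le kX_j$.

The positive roots of $G_j$ take values in $[0,1]$ on $Y_j$ and in $[0, \frac12]$ on $X_j$. By the inductive hypothesis, $\exp Y_j$ is a product of $k$ elements which are $G_j$-conjugate to $\exp X_j$. Hence $\exp Y$ is a product of $k$ elements which are $L$-conjugate to $\exp(tX)$. This proves (a).

Set $X^+=X/(2\theta(X))$. By Proposition \ref{full}, $C(Y) \subset C(X^+)^k$. The point $X$ lies on the segment from $tX$ to $X^+$. So $C(Y) \subset C(X)^k$ by (a) and Corollary \ref{basic} (1).
\end{proof}

\section{The unitary groups}\label{sec:unitary}

\subsection{Cyclic intervals}\label{sec:cyclic} In this section $G=\SU(n)$, so that
$$\CA=\{(x_1, \ldots, x_n);\ x_1 \ge \cdots \ge x_n \ge x_1-1,\ \textstyle\sum_i x_i=0\}.$$
The varieties $G_{\mathbb C}/P$ are the Grassmannians of $r$-planes in $\mathbb C^n$. Their Schubert classes are indexed by the subsets $I=\{i_1<\cdots<i_r\}$ of $[n]=\{1, \ldots, n\}$, or by the partitions $\lambda(I)=(i_r-r, \ldots, i_1-1)$. Put $x(I)=\sum_{i \in I} x_i$. Then \eqref{eq:horn} with equal factors reads $y(J)-d \le \sum_j x(I_j)$.

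We write $I+m$ for the translate of $I$ modulo $n$. The sets $[r]+m$ are the \emph{cyclic intervals}. They correspond to the rectangular partitions with $r$ rows or with $n-r$ columns. After setting $q=1$, we have the cyclic symmetry of \cite{AW}:
\begin{equation}\label{eq:shift}
\s_{[r]+1}\, \s_I=\s_{I+1}.
\end{equation}

Let $z=e^{2\pi \sqrt{-1}/n} \in Z$. With the convention $x_{i+n}=x_i-1$, the $i$-th coordinate of $z^m \cdot X$ is $x_{m+i}+m/n$. Moreover, $\age(I, X)$ is the sum of $x_i-x_j$ over all $i \in I$ and all $i<j<i+n$ whose residue is not in $I$. Hence
\begin{equation}\label{eq:age-shift}
\age(I+m, X)=\age(I, z^m \cdot X).
\end{equation}

If $I=[r]+m$, then $\s_I^k=q^d \s_J$ with $J=[r]+km$ by \eqref{eq:shift}. By \eqref{eq:age} and \eqref{eq:age-shift}, the corresponding inequality is
$$\<\om_r, z^{km} \cdot Y\> \le k \<\om_r, z^m \cdot X\>.$$
Thus the cyclic intervals give exactly the inequalities of Theorem \ref{thmA}, and these take the form \eqref{eq:typeA}.

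\subsection{Reduction to equal Schubert classes} The next proof is the Harder--Narasimhan argument of \cite{Be01}, made equivariant under permutations of the marked points. For sums of Hermitian matrices with repeated spectra, a reduction of this kind was obtained by M\'edoc \cite{Me}.

\begin{proposition}\label{equal}
Let $k \ge 2$ and $X, Y \in \CA$. Then $C(Y) \subset C(X)^k$ if and only if $y(J)-d \le k\, x(I)$ whenever $N_{I, \ldots, I}^{J, d}=1$.
\end{proposition}

\begin{proof}
Let $\Pi \subset \CA \times \CA$ be the closed set of pairs with $C(Y) \subset C(X)^k$, and let $\Pi'$ be the convex set defined by the stated inequalities. By Theorem \ref{horn}, $\Pi \subset \Pi'$. The set $\Pi$ contains $(X, kX)$ for small regular dominant $X$. So the points of $\Pi'$ in the interior of $\CA \times \CA$ are dense in $\Pi'$. It therefore suffices to take an interior point $(X, Y) \notin \Pi$ and show that it is not in $\Pi'$.

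Let $\Xi$ be the irreducible variety of $k+1$ distinct points of $\mathbb P^1$, each equipped with a complete flag in $\mathbb C^n$. A point of $\Xi$ defines a parabolic structure on the trivial bundle $\mathcal O^n$. We use the weights of $C(X)^{-1}$ at the first $k$ points and those of $C(Y)$ at the last point. The parabolic degree is $0$. Since $(X, Y) \notin \Pi$, the Mehta--Seshadri theorem \cite{MS} shows that none of these parabolic bundles is semistable.

A subbundle has a \emph{type} $(r, d; I_1, \ldots, I_k, J)$. Here $r$ is its rank, $-d \le 0$ is its degree, and its fibers at the marked points lie in the Schubert cells of classes $\s_{I_1}, \ldots, \s_{I_k}$ and of the class dual to $\s_J$. Its parabolic slope is
$$\frac1r \Bigl(y(J)-d-\sum_{j=1}^k x(I_j)\Bigr).$$
Only finitely many types have positive slope. By Kleiman transversality (see \cite{Ber, Be01}), there is a dense open subset $\Xi^\circ \subset \Xi$ with the following property. For each of these types, the set of subbundles of that type is either empty at every point of $\Xi^\circ$, or nonempty and of the expected dimension at every point of $\Xi^\circ$. If the expected dimension is $0$, it has $N_{I_1, \ldots, I_k}^{J, d}$ elements.

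The symmetric group $S_k$ acts on $\Xi$ by permuting the first $k$ points with their flags. We may assume that $\Xi^\circ$ is $S_k$-stable. The set of types of positive slope occurring over $\Xi^\circ$ is then $S_k$-stable, and the action preserves slope and rank.

At any point of $\Xi^\circ$, among the subbundles of maximal slope there is exactly one of maximal rank. Its type is therefore fixed by $S_k$, say $(r, d; I, \ldots, I, J)$. As it is the only subbundle of its type, $N_{I, \ldots, I}^{J, d}=1$. Its slope is positive, so $(X, Y) \notin \Pi'$.
\end{proof}

\subsection{Coefficients equal to one} Let $r \ge 2$ and $s=n-r$. For $\lambda=\lambda(I)$, let $D_I$ be the conjugacy class of $\SU(r)$ with eigenvalues
$$\exp\bigl(2\pi \sqrt{-1}\, (\lambda_a-|\lambda|/r)/s\bigr), \qquad 1 \le a \le r.$$
Note that $g^s$ is scalar for $g \in D_I$. The class $D_I$ is central if and only if all the $\lambda_a$ are congruent modulo $s$, that is, if and only if $I$ is a cyclic interval.

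We need the following known result.

\begin{theorem}\label{fulton}
Suppose that $N_{I_1, \ldots, I_k}^{J, d}=1$. Then there is a central element $\zeta \in \SU(r)$ such that
$$\{(g_1, \ldots, g_k) \in D_{I_1} \times \cdots \times D_{I_k};\ g_1 \cdots g_k \in \zeta D_J\}$$
is a single orbit under simultaneous conjugation.
\end{theorem}

This is the quantum form of Fulton's conjecture, stated for representations. Indeed, by Witten's correspondence \cite{Wi, Be08}, $N_{I_1, \ldots, I_k}^{J, d}$ is the dimension of $H^0(M, \Theta)$. Here $M$ is an irreducible projective moduli space of semistable parabolic bundles of rank $r$, and $\Theta$ is its ample line bundle of level $s$. By \cite{MS}, the points of $M$ are the orbits on the displayed set. The quantum Fulton conjecture, for which see \cite[\S 8]{BK} and \cite{Be22}, says that if $H^0(M, \Theta)$ has dimension one, then so does $H^0(M, \Theta^{\otimes m})$ for all $m \ge 1$. In that case $M$ is a point.

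\begin{proposition}\label{rigid}
Let $k \ge n-1$. If $N_{I, \ldots, I}^{J, d}=1$, where $I$ is repeated $k$ times, then $I$ is a cyclic interval.
\end{proposition}

\begin{proof}
Grassmann duality transposes partitions and preserves the quantum product. So we may assume that $r \le s$. The case $r=1$ is trivial. Assume that $r \ge 2$. Then $k>s$.

Suppose that $n=4$ and $k=3$. The subsets which are not cyclic intervals are $\{1,3\}$ and its translate $\{2,4\}$. We have $\s_{\{1,3\}}^3=2\s_{\{2,4\}}$. By \eqref{eq:shift}, neither subset gives a coefficient $1$.

In all the other cases $k \ge r+2$. Let $(g_1, \ldots, g_k)$ be a tuple in the set of Theorem \ref{fulton}. We regard it as a unitary representation of the free group on $k$ generators, and decompose $\mathbb C^r$ into irreducible summands. The braid move
$$(\ldots, g_i, g_{i+1}, \ldots) \longmapsto (\ldots, g_i g_{i+1} g_i^{-1}, g_i, \ldots)$$
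preserves the set. So it does not change the isomorphism class of the representation. We show that

(a) every irreducible summand has dimension one.

Let $V$ be an irreducible summand of dimension $m \ge 2$. Let $E(V) \neq \emptyset$ be the set of $j \in [k]$ such that $g_j|_V$ is not scalar. Let $C_1, \ldots, C_k$ and $C_0$ be the conjugacy classes in $\mathrm U(V)$ of $g_1|_V, \ldots, g_k|_V$ and of their product. At an irreducible tuple, the product map is a submersion onto a coset of $\SU(V)$, and the stabilizer consists of scalars. So the isomorphism classes of irreducible tuples with these conjugacy classes form a manifold of real dimension
$$\sum_{j=0}^k \dim C_j-2(m^2-1).$$
This number is $0$, since otherwise deforming $V$ would give infinitely many orbits in Theorem \ref{fulton}. A nonscalar class has dimension at least $2(m-1)$. Hence $|E(V)| \le m+1 \le r+1<k$.

By the braid moves, the collection of the sets $E(V)$ is stable under $S_k$. The orbit of a nonempty proper subset of $[k]$ has at least $k$ elements. But there are at most $r<k$ summands. This contradiction proves (a).

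The representation is thus a sum of $r$ characters, each given by a vector in $\mathrm U(1)^k$. By the braid moves, the set of these vectors is stable under $S_k$. The orbit of a nonconstant vector has at least $k>r$ elements. So all the vectors are constant, and

(b) $g_1=\cdots=g_k$ for every tuple in the set.

Let $(g, \ldots, g)$ be such a tuple and $f \in \SU(r)$. Since $g^s$ is scalar, replacing the first $s$ entries by $f g f^{-1}$ does not change the product. As $k>s$, (b) gives $f g f^{-1}=g$. Hence $g$ is central, and $I$ is a cyclic interval.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{sharp}
Let $2 \le k \le n-2$. There exist $X, Y \in \CA$ satisfying \eqref{eq:typeA} such that $C(Y) \not\subset C(X)^k$.
\end{proposition}

\begin{proof}
Consider the vectors
$$x=(1, 1, 0, \ldots, 0), \qquad y=\Bigl(k, \underbrace{\tfrac{k}{k+1}, \ldots, \tfrac{k}{k+1}}_{k+1}, 0, \ldots, 0\Bigr).$$
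Let $X$ and $Y$ be the traceless parts of $\epsilon x$ and $\epsilon y$, where $\epsilon>0$ is small. The inequalities \eqref{eq:horn} with $d>0$ then hold, and those with $d=0$ may be tested on $x$ and $y$. The cyclic intervals with $d=0$ are of two kinds.

The first kind is $\lambda(I)=(m^r)$ with $km+r \le n$. It gives
$$y_{km+1}+\cdots+y_{km+r} \le k(x_{m+1}+\cdots+x_{m+r}).$$
This is clear for $m=0$. For $m=1$ the left side is at most $2k/(k+1)$ and the right side is $k$. For $m \ge 2$ both sides vanish.

The second kind is $\lambda(I)=((n-r)^m)$ with $m \ge 1$ and $km \le r$. After passing to complements, it gives
$$y_{r-km+1}+\cdots+y_{n-km} \ge k(x_{r-m+1}+\cdots+x_{n-m}).$$
The right side vanishes unless $k=r=2$ and $m=1$. In that case it equals $y_1$, which is a term of the left side.

So \eqref{eq:typeA} holds. On the other hand, Pieri's rule shows that $\s_{\{1, k+2\}}$ occurs once in $\s_{\{1,3\}}^k$, and $y_1+y_{k+2}>k(x_1+x_3)$.
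\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $X, Y \in \CA$. Suppose that $k \ge 4h$, or that $G=\SU(n)$ and $k \ge n-1$. Then $C(Y) \subset C(X)^k$ if and only if $z^k \cdot Y \le k(z \cdot X)$ for all $z \in Z$.
\end{theorem}

\begin{proof}
The inequalities are necessary by Corollary \ref{basic} (2). Assume that they hold.

Let $k \ge 4h$. By Corollary \ref{middle}, we may assume that $\theta(z \cdot X)<\frac12$ for some $z \in Z$. By Proposition \ref{corner}, $C(z^k \cdot Y) \subset C(z \cdot X)^k$. Multiplying by $z^{-k}$ gives $C(Y) \subset C(X)^k$.

Let $G=\SU(n)$ and $k \ge n-1$. If $k=1$, then $n=2$ and the inequalities say that $X=Y$. If $k \ge 2$, then by Propositions \ref{equal} and \ref{rigid} we only have to check the inequalities attached to cyclic intervals. By \S\ref{sec:cyclic}, these are the given ones.
\end{proof}

\begin{remark}
Let $k \ge 4h$ and $\theta(X) \le \frac12$. Then
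$$C(X)^k=\exp\bigl(k \conv(\Ad(G) X)\bigr).$$
To see this, recall that $\conv(\Ad(G)X) \cap \ft=\conv(WX)$ by Kostant's convexity theorem. Let $Y \in k \conv(WX)$ be dominant with $\theta(Y)>1$. Then $Y-(\theta(Y)-1)\theta^\vee$ is a shorter vector in the same orbit of the affine Weyl group, and it lies between $Y$ and $s_\theta Y$. Repeating this step, we find that the right side is the union of the $C(Y)$ with $Y \in \CA$ and $Y \le kX$. Now apply Proposition \ref{corner} and Corollary \ref{basic} (2).
\end{remark}

\subsection{Covering numbers} Let $m_i=\max_j \<\om_i, \om_j^\vee\>/n_j$ be the maximum of $\om_i$ on $\CA$. For $\SU(n)$ we have $m_i=i(n-i)/n$. If $C(X)$ is noncentral, we set
$$\kappa(X)=\max_{z \in Z,\ 1 \le i \le l} \left\lceil \frac{m_i}{\<\om_i, z \cdot X\>} \right\rceil.$$

\begin{corollary}\label{cor:cn}
For every noncentral class $C(X)$, we have
$$\kappa(X) \le \cn(C(X)) \le \max(\kappa(X), k_G).$$
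In particular, $\cn(C(X))=\kappa(X)$ if $\kappa(X) \ge k_G$ or $\cn(C(X))>k_G$.
\end{corollary}

\begin{proof}
The inequalities in Theorem \ref{main} hold for all $Y \in \CA$ if and only if $k \ge \kappa(X)$. They are necessary for every $k$ and sufficient for $k \ge k_G$.
\end{proof}

\subsection{Application to two-qubit gates} A two-qubit gate is a unitary operator on $\mathbb C^2 \otimes \mathbb C^2$, taken up to a scalar. The local gates form the group $K=\SU(2) \otimes \SU(2)$. We say that $V$ is \emph{built from $k$ copies of $U$} if $V \in (KU)^k K$ up to a scalar.

Let $P_1, P_2, P_3$ be the Pauli matrices. Up to a scalar, every gate lies in $K U_a K$ for some $a \in \mathbb R^3$, where
$$U_a=\exp\Bigl(\frac{\pi \sqrt{-1}}{2} \sum_{j=1}^3 a_j\, P_j \otimes P_j\Bigr), \qquad a_1 \ge a_2 \ge |a_3|, \quad a_1+a_2 \le 1.$$
We call any such $a$ a \emph{coordinate vector} of the gate. Set
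$$\tau(a)=(\tfrac12+a_3,\ \tfrac12-a_2,\ \tfrac12-a_1).$$
We write $b \preceq a$ if
$$b_1 \le a_1, \qquad b_1+b_2+b_3 \le a_1+a_2+a_3, \qquad b_1+b_2-b_3 \le a_1+a_2-a_3.$$
This is the order that governs the simulation of gates in continuous time \cite{VHC}.

\begin{theorem}\label{gates}
Let $U$ and $V$ be two-qubit gates with coordinate vectors $a$ and $b$. For $k \ge 3$, the gate $V$ is built from $k$ copies of $U$ if and only if there exists $b' \in \{b, \tau^2(b)\}$ with
$$\tau^{mk}(b') \preceq k\, \tau^m(a) \quad \text{ for } m=0, 1, 2, 3.$$
For $k=2$, the same holds with the additional condition $|b_3| \le \min(2a_2, 1-2a_2)$.
\end{theorem}

\begin{proof}
We use the reduction of \cite{PCS}. In the magic basis, $K=\SO(4) \subset \SU(4)$. The double coset $KgK$ of $g \in \SU(4)$ is determined by the conjugacy class $\gamma(g)$ of $g g^T$. By the theorem of Falbel and Wentworth \cite{FW}, we have $g \in K g_1 K g_2 K$ if and only if $\gamma(g) \subset \gamma(g_1) \gamma(g_2)$. Multiplying $g$ by $\sqrt{-1}$ multiplies $\gamma(g)$ by $-1$. By induction on $k$, the gate $V$ is built from $k$ copies of $U$ if and only if $\gamma(U_b)$ or $-\gamma(U_b)$ is contained in $\gamma(U_a)^k$.

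The operator $U_a$ is diagonal in the magic basis, and $\gamma(U_a)=C(X)$ with
$$X=\tfrac12(a_1+a_2-a_3,\ a_1-a_2+a_3,\ -a_1+a_2+a_3,\ -a_1-a_2-a_3).$$
In these coordinates, $\le$ becomes $\preceq$ and the action of $\sqrt{-1} \in Z$ becomes $\tau$. So the case $k \ge 3$ is Theorem \ref{main} for $\SU(4)$.

For $k=2$ we use Proposition \ref{equal}. Besides the cyclic intervals, we have to consider $I=\{1,3\}$ and $I=\{2,4\}$. Since $\s_{\{1,3\}}^2=\s_{\{1,4\}}+\s_{\{2,3\}}$, the first subset gives $|b_3| \le 2a_2$. By \eqref{eq:shift} and \eqref{eq:age-shift}, the second gives the same inequality for $\tau(a)$ and $\tau^2(b)$, which is $|b_3| \le 1-2a_2$. Both conditions are unchanged when $b$ is replaced by $\tau^2(b)=(1-b_1, b_2, -b_3)$.
\end{proof}

\end{document}
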